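\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\newcommand{\dd}{\,d}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\title{Existence of Chern--Calabi extremal metrics in conformal classes of positive Gauduchon degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Chern--Calabi extremal metric is a critical point of the integral of the squared Chern scalar curvature among the unit-volume metrics of a Hermitian conformal class. In complex dimension $n\ge3$ such metrics solve a fourth-order equation of critical growth. We prove that every class of positive Gauduchon degree contains a smooth extremal metric of positive Chern scalar curvature, provided that $n\le5$ or that the first or second mod $2$ homology group of the manifold is nonzero. This covers all such classes on manifolds admitting a K\"ahler metric, and every Hermitian conformal class on a Fano manifold. No smallness, symmetry or curvature bound is assumed. The proof rests on a hidden convexity of the energy, a monotone iteration which replaces the conformal Chern--Calabi flow, a classification of entire solutions, and the barycenter method of Bahri and Coron.
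\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification.}
Primary 53C55; Secondary 58E11, 35J47, 35B33.
\smallskip

\noindent\textit{Keywords.} Chern scalar curvature, extremal metrics, Gauduchon degree, critical exponent, barycenter method.

\section{Introduction}

This paper concerns the existence of stationary points of the conformal Chern--Calabi flow in higher dimensions.

Throughout, $M$ is a compact connected complex manifold of dimension $n\ge3$, and $\omega$ is a Hermitian metric on $M$. We denote by $L=g^{i\bar j}\partial_i\partial_{\bar j}$ its Chern Laplacian, by $R$ its Chern scalar curvature, and by $L^*$ the adjoint of $L$ for $d\mu=\omega^n/n!$. The metric $e^f\omega$ has Chern scalar curvature $R_f=e^{-f}(R-nLf)$. The Chern--Calabi energy is
$$
E(f)=\int_MR_f^2e^{nf}\dd\mu,\qquad\text{subject to}\quad \int_Me^{nf}\dd\mu=1 .
$$
Following Sheng and Ma~\cite{SM26}, we call $e^f\omega$ a \emph{Chern--Calabi extremal metric} if $f$ is a smooth constrained critical point of $E$. By~\cite{CMS26a}, this means that
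\begin{equation}\label{eq:EL}
-2nL^*\!\left(e^{(n-2)f}(R-nLf)\right)+(n-2)e^{(n-2)f}(R-nLf)^2=(n-2)E(f)e^{nf}.
\end{equation}
The Gauduchon degree $\Gamma$ of the conformal class is the total Chern scalar curvature of its unit-volume Gauduchon metric.

On surfaces \eqref{eq:EL} is linear, and Sheng and Ma~\cite{SM26} solved it in every class. Yang and Zhang~\cite{YZ25} minimized the integral of $|R_f|^n$ in every dimension. For that exponent the conformal weight cancels. For the squared functional with $n\ge3$ it does not, and existence has been approached through the gradient flow. Chen, Ma and Sheng~\cite[Theorem~1.2]{CMS26a} show that the flow converges to an extremal metric if its curvature stays bounded in $L^q$ for some $q>n$. They also show that the flow can become singular in finite time, even on flat three-tori~\cite{CMS26b}. To our knowledge, no general existence theorem for \eqref{eq:EL} was available when $n\ge3$ and $\Gamma\ne0$.

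We prove the following.

\begin{theorem}\label{thm:main}
Suppose that $3\le n\le5$, or that $n\ge3$ and one of the groups $H_1(M;\Z_2)$, $H_2(M;\Z_2)$ is nonzero. Then every Hermitian conformal class on $M$ with $\Gamma>0$ contains a smooth Chern--Calabi extremal metric whose Chern scalar curvature is everywhere positive.
\end{theorem}

The topological hypothesis holds whenever $M$ carries a K\"ahler metric, and the conformal class need not contain one. The condition $\Gamma>0$ is necessary for positive Chern scalar curvature. If $\Gamma=0$, the class contains a scalar-flat metric~\cite{ACS17}, which is extremal. Since pseudoeffectivity of $K_M^{-1}$ forces $\Gamma\ge0$, we obtain a statement with no condition on the class.

\begin{corollary}
If $M$ is as in Theorem~\ref{thm:main} and $K_M^{-1}$ is pseudoeffective, then every Hermitian conformal class on $M$ contains a Chern--Calabi extremal metric. This applies to all Fano manifolds of dimension at least three.
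\end{corollary}

Theorem~\ref{thm:main} follows from a more precise criterion. Let $\beta$ be the positive root of
\begin{equation}\label{eq:beta}
\beta^2+(n-1)\beta=2(n-1)(n-2).
\end{equation}
This number governs the interaction of two concentrating metrics.

\begin{theorem}\label{thm:criterion}
Let $n\ge3$. The conclusion of Theorem~\ref{thm:main} holds if $H_k(M;\Z_2)\neq0$ for some $k\ge1$ with $\beta(k-2)<2k$.
\end{theorem}

The next statement shows that positive degree is the range in which the energy has a positive lower bound.

\begin{proposition}\label{prop:inf}
Let $n\ge3$. The infimum of $E$ is positive if and only if $\Gamma>0$. If $\Gamma<0$, the infimum is zero and is not attained.
\end{proposition}

These results contrast with the Chern--Yamabe problem. Angella, Calamai and Spotti~\cite{ACS17} found metrics of constant Chern scalar curvature when $\Gamma\le0$, while Chen and Wang~\cite{CW26} gave a class with $\Gamma>0$ on a Hopf surface which contains none. For \eqref{eq:EL} it is the positive case that we can solve. We do not claim that our metrics minimize $E$. We also leave open the existence of extremal metrics when $\Gamma<0$, and on those manifolds of dimension $n\ge6$ to which Theorem~\ref{thm:criterion} does not apply.

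The starting point of the proof is that the energy of the positive part of the curvature is convex and homogeneous of degree one in $\sigma=e^{(n-2)f}$. This is a fourth-order relative of the convexity used by D\'iaz and Sa\'a~\cite{DS87}. In the variable $\sigma$, equation \eqref{eq:EL} is a cooperative second-order system. Solving that system with the volume density frozen gives an iteration which decreases the energy and is always defined. It is modelled on the Ricci iteration~\cite{Ru08,BBEGZ19}. If there is no extremal metric, the volume concentrates along the iteration. We classify the blow-up limits by the method of moving planes~\cite{GNN81,BS00}, and conclude that the energy can only stall at a discrete set of levels.

A contradiction then comes from the barycenter method of Bahri and Coron~\cite{BC88}. The use of low-dimensional cycles to compensate for an unfavorable local term is due to Bahri and Brezis~\cite{BB96}, who treated $-\Delta u+hu=u^{(d+2)/(d-2)}$. See~\cite{CM26} for recent work on that equation and~\cite{MN26} for the barycenter method for higher-order $Q$-curvature. Those problems have a linear principal part and explicit bubbles. Here we have neither, and convexity supplies the interaction estimates instead.

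Section~\ref{sec:iteration} introduces the system and the iteration. Section~\ref{sec:limits} proves that limits of approximate solutions are smooth, and Section~\ref{sec:entire} classifies entire solutions. Section~\ref{sec:levels} determines the energy levels and estimates the test functions. The results above are proved in Section~\ref{sec:existence}.

\section{Convexity and a monotone iteration}\label{sec:iteration}

The letters $c,C$ stand for positive constants depending only on the background, unless we say otherwise. We write $A\asymp B$ for $cB\le A\le CB$.

\subsection{The extremal equation as a system}

By Gauduchon's theorem~\cite{Ga77} there is a smooth $\pi>0$ with $L^*\pi=0$ and $\int_M\pi\dd\mu=1$. The degree $\Gamma$ is a positive multiple of $\int_MR\pi\dd\mu$, and the range of $L$ is the orthogonal complement of $\pi$. Hence $R-nLf=\int_MR\pi\dd\mu$ is solvable. Until the proof of Proposition~\ref{prop:inf} we assume $\Gamma>0$, and we may therefore choose the background so that $R>0$.

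Set
$$
d=2n,\qquad p=\frac n{n-2}=\frac d{d-4},\qquad P=pL=\Delta_g+b\cdot\nabla .
$$
Here $g$ is a constant multiple of the Riemannian metric of $\omega$, and $b$ is a smooth vector field. From now on gradients, balls and integrals refer to $g$. Its volume form is a constant multiple of $d\mu$, so adjoints are unchanged. For a smooth function $\sigma>0$ put
$$
Q_\sigma=R-P\log\sigma,\qquad \E(\sigma)=\int_M\sigma(Q_\sigma^+)^2,
$$
where $Q^+=\max\{Q,0\}$. If $\sigma=e^{(n-2)f}$, then $Q_\sigma=e^fR_f$ and $\sigma^p=e^{nf}$. Given a function $\rho$, consider the system
\begin{equation}\label{eq:system}
\sigma Q_\sigma=V,\qquad -2P^*V+\frac{V^2}\sigma=\rho .
\end{equation}
By a solution we mean a pair of smooth positive functions $(\sigma,V)$, and we then write $Q=Q_\sigma=V/\sigma$. The system is homogeneous of degree one in $(\sigma,V,\rho)$. On $M$, integration gives $\E(\sigma)=\int_M\rho$.

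Equation \eqref{eq:EL} is \eqref{eq:system} with $\rho=E(f)\sigma^p$. Thus a solution of \eqref{eq:system} with $\rho=\sigma^p$, multiplied by the constant that makes the volume one, gives an extremal metric with $R_f>0$. Our task is to find such a solution.

\begin{lemma}\label{lem:convex}
For smooth positive functions $\sigma_1,\sigma_2$,
\begin{equation}\label{eq:subadd}
\E(\sigma_1+\sigma_2)\le\E(\sigma_1)+\E(\sigma_2)-\int_M\frac{\sigma_1\sigma_2}{\sigma_1+\sigma_2}\left(Q_{\sigma_1}^+-Q_{\sigma_2}^+\right)^2 .
\end{equation}
For smooth $\sigma>0$, the function $y=\sigma^{(p+1)/4}$ satisfies $y^{2d/(d-2)}=\sigma^p$ and
\begin{equation}\label{eq:sobolev}
\|y\|_{H^1}^2\le C\,\E(\sigma)^{1/2}\|\sigma\|_p^{p/2},\qquad \E(\sigma)\ge c\|\sigma\|_p .
\end{equation}
\end{lemma}

\begin{proof}
The expression $\sigma Q_\sigma=R\sigma-P\sigma+|\nabla\sigma|^2/\sigma$ is subadditive in $\sigma$. Hence $Q^+_{\sigma_1+\sigma_2}$ is at most the mean of $Q^+_{\sigma_1}$ and $Q^+_{\sigma_2}$ with weights proportional to $\sigma_1$ and $\sigma_2$. Squaring gives \eqref{eq:subadd}. The identity $\int_M\pi P(y^2)=0$ can be written as
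$$
\int_M\pi\left(Ry^2+\frac8{p+1}|\nabla y|^2\right)=\int_M\pi\,\sigma^{p/2}\cdot\sigma^{1/2}Q_\sigma .
$$
Since $R$ and $\pi$ are positive, the Cauchy--Schwarz inequality gives the first estimate in \eqref{eq:sobolev}. The second follows from it and the Sobolev inequality.
\end{proof}

\begin{lemma}\label{lem:picone}
Let $(\sigma,V)$ solve \eqref{eq:system} on $M$ with $\rho\ge0$. Then
\begin{equation}\label{eq:picone}
\int_M\rho\,\frac\tau\sigma\le\E(\tau)\qquad\text{for every smooth }\tau>0,
\end{equation}
and, with $C$ independent of $\rho$ and of the solution,
\begin{equation}\label{eq:universal}
\int_{B_r(x)}Q^2\le Cr^{d-4}.
\end{equation}
Estimate \eqref{eq:universal} also holds on $\R^d$, with $P=\Delta$ and $R=0$, for all $r>0$.
\end{lemma}

\begin{proof}
Let $h=\log(\tau/\sigma)$. Then $-Pe^h=e^h(Q_\tau-Q-|\nabla h|^2)$. Multiplying the second equation by $e^h$ and integrating, we find
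$$
\int\rho\,\frac\tau\sigma+\int\tau Q^2+2\int\tau Q|\nabla h|^2=2\int\tau QQ_\tau .
$$
Since $Q>0$ and $2QQ_\tau-Q^2\le(Q_\tau^+)^2$, this proves \eqref{eq:picone}. The same computation applies to $\tau=\eta^4$, where $\eta$ is a standard cutoff supported in $B_{2r}(x)$ and equal to one on $B_r(x)$. In that case $\tau Q_\tau\le Cr^{-2}\eta^2$. Thus $\int\eta^4Q^2\le Cr^{-2}\int\eta^2Q$, which gives \eqref{eq:universal}.
\end{proof}

\subsection{The iteration}

\begin{lemma}\label{lem:solve}
For every smooth $\rho>0$ on $M$, the system \eqref{eq:system} has a unique solution. It depends continuously on $\rho$ in the $C^\infty$ topology.
\end{lemma}

\begin{proof}
With $u=\log\sigma$ the system reads
$$
-Pu=Ve^{-u}-R,\qquad -2P^*V=\rho-V^2e^{-u}.
$$
The first right-hand side increases with $V$, and the second increases with $u$. Choose constants with $0<a\pi\le R\le A\pi$. The pair $(\sigma,V)=t(1,A\pi)$ is a subsolution for small $t>0$. The pair $t'(1,a\pi)$ is a supersolution above it for large $t'$. Monotone iteration gives a smooth solution between them.

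If $\sigma_1,\sigma_2$ are two solutions, \eqref{eq:picone} gives $\int\rho\sigma_2/\sigma_1\le\E(\sigma_2)=\int\rho$, and likewise with the indices exchanged. Hence $\int\rho(\sigma_1/\sigma_2+\sigma_2/\sigma_1-2)\le0$, and $\sigma_1=\sigma_2$. The barriers are locally uniform in $\rho$, so elliptic estimates and uniqueness give continuity.
\end{proof}

Let $X$ be the set of smooth $\sigma>0$ with $\int_M\sigma^p=1$, with the $C^\infty$ topology. For $\sigma\in X$, solve \eqref{eq:system} with right-hand side $\sigma^p$, and let $T\sigma\in X$ be the normalized first component of the solution. The map $T:X\to X$ is continuous. By homogeneity, $T\sigma$ solves \eqref{eq:system} with $\rho=\lambda\sigma^p$ for a constant $\lambda$, and integration shows that $\lambda=\E(T\sigma)$.

\begin{proposition}\label{prop:iteration}
For $\sigma\in X$,
\begin{equation}\label{eq:decrease}
\log\frac{\E(\sigma)}{\E(T\sigma)}\ge\frac1{2p}\left\|\sigma^p-(T\sigma)^p\right\|_1^2 .
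\end{equation}
Moreover, $T$ is homotopic to the identity through maps $X\to X$ which do not increase $\E$.
\end{proposition}

\begin{proof}
Inequality \eqref{eq:picone} gives
\begin{equation}\label{eq:ratio}
\int_M\sigma^p\frac{\sigma}{T\sigma}\le\frac{\E(\sigma)}{\E(T\sigma)} .
\end{equation}
By Jensen's inequality, the logarithm of the left-hand side is at least $p^{-1}\int\sigma^p\log(\sigma^p/(T\sigma)^p)$. Pinsker's inequality then gives \eqref{eq:decrease}.

Let $\sigma_t=(1-t)\sigma+tT\sigma$. By \eqref{eq:ratio} and the Cauchy--Schwarz inequality, $\int\sigma^{p-1}T\sigma\ge\E(T\sigma)/\E(\sigma)$. H\"older's inequality and \eqref{eq:subadd} therefore give
$$
\|\sigma_t\|_p\ge\int_M\sigma^{p-1}\sigma_t\ge\frac{(1-t)\E(\sigma)+t\E(T\sigma)}{\E(\sigma)}\ge\frac{\E(\sigma_t)}{\E(\sigma)}.
$$
Thus $\sigma_t/\|\sigma_t\|_p$ is the required homotopy.
\end{proof}

\section{Regularity of limits}\label{sec:limits}

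\subsection{A small-energy estimate}

A solution of \eqref{eq:system} with $R\ge0$ satisfies $-P\sigma^a\le a\sigma^aQ$ for every $a>0$. With $G=\sigma^{1/2}Q$ and $\rho=\sigma^p$ we obtain
\begin{equation}\label{eq:weak}
-P\sigma^{1/2}\le G,\qquad -P\sigma\le V,\qquad -2P^*V+G^2=\sigma^p,\qquad V=\sigma^{1/2}G .
\end{equation}
For a set $A$ define $\Theta(A)=\int_AG^2+\|\sigma\|_{L^p(A)}$. H\"older's inequality gives $\|V\|_{L^{d/(d-2)}(A)}\le\Theta(A)$. These relations, and $\Theta$, are invariant under the rescaling
\begin{equation}\label{eq:scaling}
(\sigma,V)\longmapsto\left(r^{d-4}\sigma(x_0+r\,\cdot),\ r^{d-2}V(x_0+r\,\cdot)\right),
\end{equation}
if $P$ is rescaled accordingly.

\begin{lemma}\label{lem:epsreg}
There are $\eps_0,C>0$, depending only on $n$, with the following property. Let $P=\Delta_g+b\cdot\nabla$ on $B_1\subset\R^d$, where $g$ and $b$ are smooth and $\eps_0$-close in $C^3$ to the Euclidean metric and to zero. Let $\sigma,G\ge0$ satisfy \eqref{eq:weak} in distributions, with $\Theta(B_1)\le\eps_0$. Then $\sigma+V\le C\Theta(B_1)$ almost everywhere in $B_{1/2}$.
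\end{lemma}

\begin{proof}
We use Widman's hole-filling argument~\cite{Wi71}. Consider concentric balls $B_r\subset B_{4r}\subset B_1$ with arbitrary center, and let $A=B_{4r}\setminus B_r$. Testing the third relation with a cutoff equal to one on $B_{2r}$, and using $P1=0$, gives
$$
\int_{B_{2r}}G^2\le\int_{B_{4r}}\sigma^p+Cr^{-2}\int_AV\le\Theta(B_{4r})^p+C\Theta(A).
$$
Solve $-Pv=G$ in $B_{2r}$ with zero boundary values. Then $v\ge0$ and $\|v\|_{2p}\le C\|G\|_{L^2(B_{2r})}$. The function $(\sigma^{1/2}-v)^+$ is a subsolution of $P$. Its supremum on $B_r$ is at most its supremum near $\partial B_{3r/2}$, which is controlled by the $L^{2p}$ mean of $\sigma^{1/2}$ on $A$. Hence $\|\sigma\|_{L^p(B_r)}\le C\int_{B_{2r}}G^2+C\|\sigma\|_{L^p(A)}$, and
$$
\Theta(B_r)\le C\Theta(A)+C\eps_0^{p-1}\Theta(B_{4r}).
$$
If $\Theta(B_r)>(1-\delta)\Theta(B_{4r})$, then $\Theta(A)\le(\delta+(p\delta)^{1/p})\Theta(B_{4r})$. For small $\delta$ and $\eps_0$ this contradicts the last display. Thus $\Theta(B_r)\le(1-\delta)\Theta(B_{4r})$. Iteration gives $\int_{B_r(x)}\sigma^p\le Cr^\alpha$ for $x\in B_{7/8}$, $r<1/8$ and a small $\alpha>0$.

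Let $I_2$ be the Riesz potential of order two. The inequalities $-2P^*V\le\sigma^p$ and $-P\sigma\le V$ give
$$
V\le CI_2(\sigma^p1_B)+C\|V\|_1,\qquad \sigma\le CI_2(V1_B)+C\|\sigma\|_1
$$
on compact subsets of any ball $B\subset B_1$. By Adams' estimate~\cite{Ad75}, the decay just proved bounds $I_2(\sigma^p1_{B_{7/8}})$ in $L^s$ for every $s<(d-\alpha)/(d-2-\alpha)$. So $V$ is bounded locally in $L^s$ for some $s>d/(d-2)$, and $\sigma$ in $L^t$ for some $t>p$.

The two potential inequalities improve such an exponent $t$ to $t'$, where $1/t'=p/t-4/d$, that is, $1/t'-1/p=p(1/t-1/p)$. After finitely many steps we obtain $\sigma\le C$ on $B_{3/4}$. There $\sigma^p\le C\sigma$. The same iteration, now linear, bounds $\sigma+V$ on $B_{1/2}$ by $C\|\sigma+V\|_1\le C\Theta(B_1)$.
\end{proof}

\subsection{Limits of approximate solutions}

An \emph{entire solution} is a pair of smooth positive functions on $\R^d$ such that
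\begin{equation}\label{eq:entire}
-\sigma\Delta\log\sigma=V,\qquad -2\Delta V+\frac{V^2}\sigma=\sigma^p,\qquad \int_{\R^d}\left(\sigma^p+\frac{V^2}\sigma\right)<\infty .
\end{equation}

\begin{proposition}\label{prop:limit}
Let $(\sigma_l,V_l)$ solve \eqref{eq:system} on $M$ with right-hand sides $\rho_l>0$. Suppose that $\int\sigma_l^p$ is bounded and $\|\rho_l-\sigma_l^p\|_1\to0$. Then $y_l=\sigma_l^{(p+1)/4}$ is bounded in $H^1(M)$, and the following hold.
\begin{enumerate}
\item[(a)] If $y_l\rightharpoonup y\ne0$, then $\sigma=y^{4/(p+1)}$ solves \eqref{eq:system} on $M$ with $\rho=\sigma^p$.
\item[(b)] In normal coordinates at a point of $M$, apply \eqref{eq:scaling} with centers $x_l\to0$ and scales $r_l\to0$. If the rescaled $y_l$ converge weakly in $H^1_{\rm loc}(\R^d)$ to $y\ne0$, then $y^{4/(p+1)}$ is the first component of an entire solution.
\end{enumerate}
\end{proposition}

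\begin{proof}
The $H^1$ bound follows from \eqref{eq:sobolev} and $\E(\sigma_l)=\int\rho_l$. We treat (a) and (b) together, and keep the same notation for rescaled quantities. In case (b) the operators converge smoothly to $\Delta$, and the rescaled background curvatures tend to zero. We suppress the index on these coefficients. After passing to a subsequence, $\sigma_l\to\sigma$ and $\rho_l\to\sigma^p$ almost everywhere.

\emph{A lower bound.} By \eqref{eq:universal}, $Q_l$ is locally bounded in $L^2$. On a coordinate ball $B$ write $\log\sigma_l=v_l+h_l$, where $-Pv_l=Q_l-R$ in $B$ and $v_l=0$ on $\partial B$. Then $v_l$ is bounded in $W^{2,2}(B)$, and $v_l\ge-C$ because $Q_l>0$. Also $Ph_l=0$ and $h_l\le\sigma_l+C$, so $h_l$ is locally bounded above. By the Harnack inequality, along a subsequence $h_l$ is either locally bounded or tends to $-\infty$ locally uniformly. Accordingly $\sigma$ is either positive almost everywhere in $B$ or zero almost everywhere in $B$. Since $y\ne0$, connectedness selects the first alternative on every ball. Thus $\log\sigma_l$ is locally bounded in $W^{2,2}$ and locally uniformly bounded below.

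The functions $G_l$ are bounded in $L^2$, the functions $V_l$ in $L^{d/(d-2)}$, and $P^*V_l$ in $L^1$. We may therefore assume that $V_l\to V$ in $L^1_{\rm loc}$ and almost everywhere. Then $Q_l\to Q=V/\sigma$ and $G_l\to G=\sigma^{1/2}Q$ almost everywhere and weakly in $L^2_{\rm loc}$. The equation $R-P\log\sigma=Q$ and the two inequalities in \eqref{eq:weak} pass to the limit.

\emph{The second equation.} Along a subsequence, $G_l^2\rightharpoonup G^2+\nu_1$ and $\rho_l\rightharpoonup\sigma^p+\nu_2$ as measures, with $\nu_1,\nu_2\ge0$. By the concentration-compactness lemma of Lions~\cite[Lemma~I.1]{Li85} applied to $y_l$, the measure $\nu_2$ is a countable sum of atoms.

We claim that $\nu_1\le\nu_2$. For $K>0$ choose a smooth convex function $\Psi$ with $\Psi=0$ on $[0,K]$ and $\Psi'=1$ on $[2K,\infty)$. Multiply the second equation by $\eta\Psi'(V_l)$, where $\eta\ge0$ is a test function. Convexity of $\Psi$ gives
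$$
\int\eta\Psi'(V_l)G_l^2\le\int\eta\Psi'(V_l)\rho_l+C_\eta\int_{\{V_l>K\}}V_l ,
$$
and the last integral is at most $CK^{-2/(d-2)}$. The lower bound for $\sigma_l$ makes $\eta(1-\Psi'(V_l))G_l^2$ uniformly bounded. Apply dominated convergence to this function and Fatou's lemma to $\eta(1-\Psi'(V_l))\rho_l$. We get
$$
\int\eta\dd\nu_1\le\int\eta\dd\nu_2+\int\eta\Psi'(V)\sigma^p+C_\eta K^{-2/(d-2)} .
$$
The claim follows as $K\to\infty$.

Hence $-2P^*V+G^2-\sigma^p=\nu_2-\nu_1$ is a sum of atoms. Test this equation with a cutoff at scale $r$ around a point. Since $r^{-2}\int_{B_r}V\le C\|V\|_{L^{d/(d-2)}(B_r)}\to0$, there is no atom at that point. Thus $\nu_1=\nu_2$, and \eqref{eq:weak} holds.

\emph{Smoothness.} Lemma~\ref{lem:epsreg}, applied on small balls, shows that $\sigma$ and $V$ are locally bounded. Since $\sigma$ is also locally bounded below, elliptic regularity makes both functions smooth. At a zero of $V\ge0$ we would have $0\ge-2P^*V=\sigma^p$, so $V>0$. In case (b) the integrals in \eqref{eq:entire} are finite by Fatou's lemma.
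\end{proof}

\section{Entire solutions of finite volume}\label{sec:entire}

Write $r=|x|$, $\langle x\rangle=(1+r^2)^{1/2}$ and $\gamma=d-4+\beta$, with $\beta$ as in \eqref{eq:beta}.

\begin{theorem}\label{thm:entire}
Every entire solution is radial about some point and satisfies
\begin{equation}\label{eq:decay}
\sigma\asymp\langle x\rangle^{-\gamma},\qquad V\asymp\langle x\rangle^{-\gamma-2},\qquad |\nabla\log\sigma|+|\nabla\log V|\le C\langle x\rangle^{-1}.
\end{equation}
Any two entire solutions differ by a transformation \eqref{eq:scaling}.
\end{theorem}

In this section constants may depend on the solution.

\subsection{A comparison inequality}

For a positive pair $z=(\sigma,V)$ put
$$
F_1(z)=-\sigma\Delta\log\sigma-V,\qquad F_2(z)=-2\Delta V+V^2/\sigma .
$$
If $F_1(z)=0$, set $Q=V/\sigma$ and define the linearized operators at $z$ by
$$
\ell_1(h,w)=-\Delta h+Qh-w/\sigma,\qquad \ell_2(h,w)=-2\Delta w+2Qw-VQh .
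$$
Then $\ell_1(1,V)=0$ and $\ell_2(1,V)=F_2(z)$. If $\tilde z=(\tilde\sigma,\tilde V)$ is a positive pair with $F_1(\tilde z)\le0$, then
\begin{equation}\label{eq:tangent}
\ell_1(\tilde\sigma/\sigma,\tilde V)\le0,\qquad \ell_2(\tilde\sigma/\sigma,\tilde V)\le F_2(\tilde z).
\end{equation}
The first inequality follows from $-\Delta h\le-h\Delta\log h$ for $h=\tilde\sigma/\sigma$. The second follows from $\tilde V^2/\tilde\sigma\ge2Q\tilde V-Q^2\tilde\sigma$.

Let $\eta_s$ be a standard cutoff, equal to one on $B_s$ and supported in $B_{2s}$.

\begin{lemma}\label{lem:comparison}
Let $\Omega$ be a half-space or the exterior of a ball. Let $z,\tilde z$ be smooth positive pairs on $\overline\Omega$ with $F_1(z)=0$, $F_1(\tilde z)\le0$, and $\tilde z\le z$ on $\partial\Omega$. Put
$$
h=(\tilde\sigma/\sigma-1)^+,\qquad w=(\tilde V-V)^+,\qquad D=(F_2(\tilde z)-F_2(z))^+ .
$$
For every smooth positive pair $(H,K)$ on $\overline\Omega$ with $\ell_1(H,K)\ge0$,
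\begin{equation}\label{eq:comparison}
\int_\Omega\eta_s\left(h\,\ell_2(H,K)-HD\right)\le C\int_{\Omega\cap(B_{2s}\setminus B_s)}\left[h\left(\frac K{s^2}+\frac{|\nabla K|}s\right)+w\left(\frac H{s^2}+\frac{|\nabla H|}s\right)\right].
\end{equation}
If $h=0$, $D=0$ and $\tilde V\to0$ at infinity, then $w=0$.
\end{lemma}

\begin{proof}
Extend $h,w,D$ by zero. By \eqref{eq:tangent} and Kato's inequality, $\ell_1(h,w)\le0$ and $\ell_2(h,w)\le D$ in distributions. Test these with $2\eta_sK$ and $\eta_sH$ respectively, and add. The terms in which $\eta_s$ is not differentiated give $\int\eta_s(h\,\ell_2(H,K)+2w\,\ell_1(H,K))$. The remaining terms are bounded by the right-hand side of \eqref{eq:comparison}. In the last assertion $w$ is subharmonic and tends to zero at infinity.
\end{proof}

\subsection{Behavior at infinity}

For $t>0$ the pair $z_t=(r^{-t},t(d-2)r^{-t-2})$ satisfies $F_1(z_t)=0$ and
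$$
F_2(z_t)=t(d-2)\Phi(t)r^{-t-4},\qquad \Phi(t)=t(d-2)-2(t+2)(t+4-d).
$$
Equation \eqref{eq:beta} says that $\Phi(\gamma)=0$. By concavity, $\Phi>0$ on $(0,\gamma)$.

For $\delta>0$ let $\sigma_\pm=r^{-\gamma}\exp(\pm r^{-\delta})$ and $z_\pm=(\sigma_\pm,-\sigma_\pm\Delta\log\sigma_\pm)$. With $\theta=\delta(d-2-\delta)/(\gamma(d-2))$, expansion at infinity gives
$$
\frac{F_2(z_\pm)}{\gamma(d-2)}=\pm\left[\gamma(d-2)(1+2\theta)-2(1+\theta)(\gamma+2+\delta)(\beta+\delta)\right]r^{-\gamma-4-\delta}+O(r^{-\gamma-4-2\delta}).
$$
The bracket vanishes at $\delta=0$, and its derivative there is $-(d-2)-4\beta$. Note that $(d-4)(p-1)=4$. We fix $\delta>0$ so small that the bracket is negative and $4+\delta<\gamma(p-1)$. Then, for large $r$,
\begin{equation}\label{eq:barriers}
F_2(z_+)\le-cr^{-\gamma-4-\delta},\qquad F_2(z_-)\ge cr^{-\gamma-4-\delta}.
\end{equation}

\begin{lemma}\label{lem:decay}
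Every entire solution $z=(\sigma,V)$ satisfies \eqref{eq:decay}.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:epsreg}, rescaled to the balls $B_{|x|/2}(x)$, gives $\sigma=o(r^{4-d})$ and $V=o(r^{2-d})$. In particular $\sigma^{p-1}=o(r^{-4})$.

Let $\bar z=(\bar\sigma,\bar V)$ be $z_t$ or $z_-$, and suppose that $F_2(\bar z)\ge2\sigma^{p-1}\bar\sigma$ for $r\ge r_0$. Multiply $\bar z$ by a large constant so that $z\le\bar z$ at $r=r_0$. Apply Lemma~\ref{lem:comparison} with $(\bar z,z)$ in place of $(z,\tilde z)$, and with $(H,K)=(1,\bar V)$. Here $\sigma^p\le\frac12F_2(\bar z)(1+h)$, so $D\le\frac12F_2(\bar z)h$. The right-hand side of \eqref{eq:comparison} is at most
$$
C\int_{B_{2s}\setminus B_s}\left(s^{-4}\sigma+s^{-2}V\right),
$$
which tends to zero. Hence $h=0$, then $D=0$ and $w=0$. So $z\le\bar z$ for $r\ge r_0$.

This applies first to $z_t$ for every $t\in(0,\gamma)$. Taking $t$ close to $\gamma$ gives $\sigma^{p-1}=o(r^{-4-\delta})$. By \eqref{eq:barriers} it then applies to $z_-$, which proves the upper bounds for $\sigma$ and $V$.

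For the lower bounds, multiply the second equation by $\eta_s^2/V$ and use \eqref{eq:universal}. This gives $\int_{B_s}|\nabla\log V|^2\le Cs^{d-2}$. Apply Lemma~\ref{lem:comparison} outside a large ball, with $\tilde z$ a small multiple of $z_+$ and $(H,K)=(1,V)$. Now $D=0$ and $\ell_2(H,K)=\sigma^p>0$. The right-hand side of \eqref{eq:comparison} is at most
$$
Cs^{-\gamma}\int_{B_{2s}}\left(s^{-2}Q+s^{-1}Q|\nabla\log V|+s^{-4}\right)\le Cs^{-\beta}.
$$
Hence $\tilde z\le z$. The gradient bounds follow from the two-sided bounds and interior estimates on dyadic annuli.
\end{proof}

\subsection{Symmetry and uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:entire}]
Let $z=(\sigma,V)$ be an entire solution. Choose a smooth positive pair $z_*=(\sigma_*,V_*)$ on $\R^d$ which equals $z_+$ near infinity and satisfies $F_1(z_*)\le0$. To do so, extend $\sigma_+$ arbitrarily and take $V_*$ large on a compact set. For a large constant $C_1$ put
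$$
(H,K)=C_1(1,V)-(\sigma_*/\sigma,V_*).
$$
By \eqref{eq:decay}, $H\asymp1$, $K\asymp V$, and $|\nabla H|+|\nabla K|/K\le C\langle x\rangle^{-1}$. By \eqref{eq:tangent} and \eqref{eq:barriers}, the linearized operators at $z$ satisfy
$$
\ell_1(H,K)\ge0,\qquad \ell_2(H,K)\ge C_1\sigma^p-F_2(z_*)\ge c\,\sigma\langle x\rangle^{-4-\delta}.
$$

Let $\Sigma_\lambda=\{x_1>\lambda\}$, and let a superscript $\lambda$ denote reflection in $\partial\Sigma_\lambda$. Apply Lemma~\ref{lem:comparison} on $\Sigma_\lambda$ with $(z^\lambda,z)$ in place of $(z,\tilde z)$, and with the pair $(H^\lambda,K^\lambda)$. For fixed $\lambda$ the right-hand side of \eqref{eq:comparison} is $O(s^{-\beta})$. Since $D\le p\sigma^{p-1}(\sigma-\sigma^\lambda)^+$, we obtain
$$
\int_{\Sigma_\lambda}\left(c\langle x^\lambda\rangle^{-4-\delta}-C\langle x\rangle^{-\gamma(p-1)}\right)(\sigma-\sigma^\lambda)^+\le0,
$$
with constants independent of $\lambda$. If $\lambda\ge-\lambda_0$ with $\lambda_0\ge0$, then $|x^\lambda|\le|x|+2\lambda_0$ on $\Sigma_\lambda$. The first factor is therefore positive outside a ball $B_{r_0}$ that depends on $\lambda_0$ but not on $\lambda$. Consequently, for $\lambda\ge-\lambda_0$,
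\begin{equation}\label{eq:narrow}
\sigma\le\sigma^\lambda\ \text{ on }\Sigma_\lambda\cap B_{r_0}\quad\Longrightarrow\quad z\le z^\lambda\ \text{ on }\Sigma_\lambda .
\end{equation}

In particular $z\le z^\lambda$ on $\Sigma_\lambda$ for all large $\lambda$. Let $\bar\lambda$ be the least number such that this holds for all $\lambda\ge\bar\lambda$. It is finite because $\sigma$ tends to zero at infinity. At $\lambda=\bar\lambda$ the function $\phi=\log(\sigma^\lambda/\sigma)\ge0$ satisfies
$$
-\Delta\phi=V^\lambda/\sigma^\lambda-V/\sigma\ge Q(e^{-\phi}-1)\ge-Q\phi\qquad\text{in }\Sigma_\lambda.
$$
If $\phi\not\equiv0$, the strong maximum principle and Hopf's lemma show that $\phi>0$ in $\Sigma_{\bar\lambda}$ and $\partial_1\phi>0$ on its boundary. The hypothesis of \eqref{eq:narrow} then holds for all $\lambda$ near $\bar\lambda$, which contradicts the choice of $\bar\lambda$.

Thus $\sigma$ has a hyperplane of symmetry in every direction. The center of mass of $\sigma^p$ exists, since $p\gamma=d+p\beta>d+1$, and it lies on all these hyperplanes. So $\sigma$ and $V$ are radial about this point.

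Finally, take two radial solutions $(e^{u_i},V_i)$, $i=1,2$, rescaled so that $u_i(0)=0$. They satisfy
\begin{align*}
\Delta(u_2-u_1)&=V_1e^{-u_1}-V_2e^{-u_2},\\
2\Delta(V_1-V_2)&=V_1^2e^{-u_1}-V_2^2e^{-u_2}+e^{pu_2}-e^{pu_1}.
\end{align*}
Suppose that $V_1(0)>V_2(0)$. Both right-hand sides are positive wherever $V_1>V_2$ and $u_2\ge u_1$. Hence $u_2-u_1$ and $V_1-V_2$ increase for all $r>0$. This is impossible because $V_i\to0$. By symmetry $V_1(0)=V_2(0)$, and uniqueness for the radial initial value problem completes the proof.
\end{proof}

\section{Energy levels and test functions}\label{sec:levels}

In this section we work under the assumption
\begin{equation}\label{eq:H}
\text{the system \eqref{eq:system} with $\rho=\sigma^p$ has no solution on $M$.}
\end{equation}
For $\sigma\in X$ let $\vol(\sigma)$ be the probability measure with density $\sigma^p$. Let $S_j$ be the set of measures $j^{-1}\sum_{i=1}^j\delta_{x_i}$, where the points $x_i\in M$ need not be distinct.

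\subsection{Quantization}

\begin{proposition}\label{prop:quant}
Assume \eqref{eq:H}. Then an entire solution exists. Let $U$ be its first component, centered at the origin, and put $m=\int_{\R^d}U^p$. Suppose that $\sigma_l\in X$, that $\E(\sigma_l)$ is bounded, and that $\E(T\sigma_l)/\E(\sigma_l)\to1$. Along a subsequence, $\E(\sigma_l)^{n/2}\to jm$ for an integer $j\ge1$, and $\vol(\sigma_l)$ converges weakly to an element of $S_j$.
\end{proposition}

\begin{proof}
Sequences as in the statement exist: by \eqref{eq:decrease} and \eqref{eq:sobolev}, every orbit $T^l\sigma$ is one. Given such a sequence, assume that $\lambda_l=\E(T\sigma_l)\to\lambda>0$. The function $\hat\sigma_l=\lambda_l^{1/(p-1)}T\sigma_l$ solves \eqref{eq:system} with $\rho_l=\lambda_l^{n/2}\sigma_l^p$, and $\|\rho_l-\hat\sigma_l^p\|_1\to0$ by \eqref{eq:decrease}. By Proposition~\ref{prop:limit}(a) and \eqref{eq:H}, the functions $y_l=\hat\sigma_l^{(p+1)/4}$ tend weakly to zero in $H^1$. By Lions' lemma, a subsequence of $\hat\sigma_l^p$ converges to a sum of atoms of total mass $\lambda^{n/2}$.

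We use the following consequence of the profile decomposition of Solimini~\cite{So95} and G\'erard~\cite{Ge98}. Let $v_l\rightharpoonup0$ in $H^1(\R^d)$, with supports in a fixed ball. Along a subsequence,
$$
|v_l|^{2d/(d-2)}\rightharpoonup\sum_i\left(\int_{\R^d}|Y_i|^{2d/(d-2)}\right)\delta_{x^i},
$$
where each $Y_i\ne0$ is the weak limit of rescalings $r_l^{(d-2)/2}v_l(x_l+r_l\,\cdot)$ with $x_l\to x^i$ and $r_l\to0$.

Apply this in normal coordinates at an atom, to $y_l$ multiplied by a cutoff. By Proposition~\ref{prop:limit}(b), every profile at that atom comes from an entire solution. In particular $U$ exists. By Theorem~\ref{thm:entire}, every such profile has mass $m$. So each atom has mass a positive integer multiple of $m$, and the assertions follow.
\end{proof}

For smooth $\sigma>0$ define
$$
\J(\sigma)=\frac1m\left(\frac{\E(\sigma)}{\|\sigma\|_p}\right)^{n/2},\qquad I(\sigma)=\frac n{2m}\left(\E(\sigma)-\frac1p\int_M\sigma^p\right),
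$$
and set $I(0)=0$. Then $\J(\sigma)=\sup_{t\ge0}I(t\sigma)$. By \eqref{eq:subadd} and the inequality $(s+t)^p\ge s^p+t^p$, the functional $I$ is subadditive. Proposition~\ref{prop:quant} shows that
\begin{equation}\label{eq:orbits}
\J(T^l\sigma)\ \text{decreases to a positive integer for every }\sigma\in X .
\end{equation}
In particular $\J\ge1$.

\subsection{Test functions}

Let $Q_U=-\Delta\log U$. Integrating the second equation in \eqref{eq:entire}, with the help of \eqref{eq:decay}, gives $\int UQ_U^2=m$. Also $Q_U\asymp\langle x\rangle^{-2}$, and the radial equation gives $|\nabla^2\log U|\le C\langle x\rangle^{-2}$.

Fix $r_0$ less than a third of the injectivity radius. Let $\chi$ be smooth and nondecreasing, with $\chi(s)=s$ for $s\le r_0$ and $\chi$ constant for $s\ge2r_0$. Regarding $U$ as a function of the radius, put
$$
\sigma_{x,\eps}=\eps^{4-d}\,U\!\left(\chi(\dist(x,\cdot))/\eps\right),\qquad \kappa=\min\{\beta,2\}.
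$$
We have $\beta=\sqrt5-1$ for $n=3$, and $\beta>2$ for $n\ge4$. In both cases $p\beta>2$.

\begin{lemma}\label{lem:test}
There are $C_0,c,\eps_1,D_0>0$ such that the following hold for $0<\eps\le\eps_1$, all $x,x'\in M$, and all $t,t'\ge0$.
\begin{enumerate}
\item[(a)] $\E(\sigma_{x,\eps})\le m+C\eps^\kappa$, $\ \left|\int_M\sigma_{x,\eps}^p-m\right|\le C\eps^\kappa$, and $I(t\sigma_{x,\eps})\le1+C_0\eps^\kappa$.
\item[(b)] If $\dist(x,x')\le D\le D_0$, then
$$
I(t\sigma_{x,\eps}+t'\sigma_{x',\eps})\le2+2C_0\eps^\kappa-c\min\{1,\eps/D\}^\beta .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_{x,\eps}$ and $u=\log\sigma$, and use normal coordinates $\xi$ at $x$, with $r=|\xi|$. For $r\le r_0$ we have $\sigma\asymp\eps^\beta(r+\eps)^{-\gamma}$ and $|u'|\le C(r+\eps)^{-1}$. The volume density is $1+O(r^2)$, and
\begin{equation}\label{eq:Qtest}
Q_\sigma=Q_0-u'(r)\,b(x)\cdot\frac\xi r+O(1),\qquad Q_0=\eps^{-2}Q_U(\xi/\eps)\asymp(r+\eps)^{-2}.
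\end{equation}
Outside this ball $\sigma\le C\eps^\beta$ and $|Q_\sigma|\le C$. In the expansion of $\sigma Q_\sigma^2$, the product of the first two terms of \eqref{eq:Qtest} is odd in $\xi$ and integrates to zero. Hence
$$
\E(\sigma)\le m+C\eps^\beta+C\eps^\beta\int_0^{r_0}(r+\eps)^{1-\beta}\dd r\le m+C\eps^\kappa .
$$
Since $p\beta>2$, we have $\int_M\sigma^p=m+O(\eps^2)$. The function $\frac n2(t-t^p/p)$ attains its maximum value one only at $t=1$. This proves (a). It also shows that $I(t\sigma)\le1-c$ for $t\notin[1/2,2]$ when $\eps$ is small.

By this bound and subadditivity, it suffices to prove (b) for $t,t'\in[1/2,2]$. Let $\sigma'=\sigma_{x',\eps}$ and $s=\dist(x,x')$, and let $K$ be a large constant.

Suppose first that $s>K\eps$. On $B_{s/K}(x)$, formula \eqref{eq:Qtest} gives $Q_\sigma\ge cK^2s^{-2}$ and $Q_{\sigma'}\le Cs^{-2}$, if $D_0$ is small. Fix $K$ so that $Q_\sigma^+-Q_{\sigma'}^+\ge s^{-2}$ there. On the same ball both $\sigma$ and $\sigma'$ are at least $c\eps^\beta s^{-\gamma}$. The last integral in \eqref{eq:subadd}, for $t\sigma$ and $t'\sigma'$, is thus at least
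$$
c\eps^\beta s^{d-4-\gamma}=c(\eps/s)^\beta\ge c(\eps/D)^\beta .
$$
If instead $s\le K\eps$, both functions are comparable to $\eps^{4-d}$ on $B_\eps(x)$. Then
$$
\int_M\left[(t\sigma+t'\sigma')^p-(t\sigma)^p-(t'\sigma')^p\right]\ge c .
$$
In either case $I(t\sigma+t'\sigma')\le I(t\sigma)+I(t'\sigma')-c\min\{1,\eps/D\}^\beta$, and (b) follows from (a).
\end{proof}

\section{Existence of extremal metrics}\label{sec:existence}

Homology and cohomology have $\Z_2$ coefficients in this section. Suppose that $H_k(M)\ne0$ with $k\ge1$. By Thom's realization theorem~\cite{Th54}, there are a closed connected smooth $k$-manifold $Z$, a smooth map $\iota:Z\to M$ and a class $\xi\in H^k(M)$ with $\langle\xi,\iota_*[Z]\rangle=1$.

\subsection{Spaces of barycenters}

Let $B_j$ now denote the space of probability measures on $Z$ with at most $j$ atoms and no other mass, with the weak topology. Put $B_0=\varnothing$ and $B_j^\circ=B_j\setminus B_{j-1}$. Define
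$$
c_j:B_j^\circ\to S_j,\qquad c_j\Big(\sum_i\alpha_i\delta_{z_i}\Big)=\frac1j\sum_i\delta_{\iota(z_i)} .
$$
If $Z$ is realized as a real algebraic set, the moments of degree at most $2j$ embed $B_j$ as a compact semialgebraic set. So $(B_j,B_{j-1})$ is a compact polyhedral pair. In the same way $S_j$ is a compact polyhedron.

The next lemma is a form of the topological computation of Bahri and Coron~\cite{BC88}. We include a proof.

\begin{lemma}\label{lem:top}
There are classes $a_j,\zeta_j\in H_*(B_j,B_{j-1})$ and $\xi_j\in H^k(S_j)$, $j\ge1$, with the following properties.
\begin{enumerate}
\item[(a)] For every compact $K\subset B_j^\circ$, the images of these classes in $H_*(B_j^\circ,B_j^\circ\setminus K)$ satisfy $\zeta_j=c_j^*\xi_j\cap a_j$.
\item[(b)] $\zeta_1$ is the class of a point, and $\partial\zeta_j=a_{j-1}$ in $H_*(B_{j-1},B_{j-2})$ for $j\ge2$.
\end{enumerate}
\end{lemma}

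\begin{proof}
The space $B_j^\circ$ is a manifold. It is a bundle of open simplices over the space $C_j(Z)$ of subsets of $Z$ with $j$ elements. Its Borel--Moore homology is $H_*(B_j,B_{j-1})$. Let $a_j$ be its fundamental class. Fix $z_0\in Z$, and let $\zeta_j$ be the class of the closed submanifold $Y_j\subset B_j^\circ$ of measures with an atom at $z_0$. This submanifold has codimension $k$.

Consider a point of $B_{j-1}^\circ$ with no atom at $z_0$. Near it, $Y_j\cup B_{j-1}$ consists of the measures $t\delta_{z_0}+(1-t)\nu$ with $t\ge0$ small and $\nu\in B_{j-1}^\circ$. This is a manifold with boundary $B_{j-1}^\circ$. Such points are dense in $B_{j-1}^\circ$, so (b) follows.

Let $\mathbb K$ be a model of $K(\Z_2,k)$ which is an abelian topological group~\cite{DT58}. Represent $\xi$ by $\phi:M\to\mathbb K$, and let $\xi_j$ be represented by $j^{-1}\sum\delta_{x_i}\mapsto\sum\phi(x_i)$. The map $\phi\circ\iota$ is homotopic to a map $\phi'$ which vanishes outside the interior of a small closed disc $D$ centered at $z_0$ and represents the generator of $H^k(D,\partial D)$. Thus $c_j^*\xi_j$ is pulled back from the class on $C_j(Z)$ represented by $\sum\phi'(z_i)$.

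This map vanishes on $C_j(Z\setminus D)$, whose inclusion in $C_j(Z\setminus\{z_0\})$ is a homotopy equivalence. It therefore defines a class in $H^k(C_j(Z),C_j(Z\setminus\{z_0\}))$. Move one point through a disc slightly larger than $D$, and keep the others fixed outside that disc. The class takes the value one on every normal disc obtained in this way, so it is the Thom class of the submanifold of configurations containing $z_0$. Hence $c_j^*\xi_j$ is Poincar\'e dual to $Y_j$, which proves (a).
\end{proof}

\subsection{Persistence of the barycenter classes}

Assume \eqref{eq:H}, and put $W_j=\{\sigma\in X:\J(\sigma)<j+1\}$. Then $W_0=\varnothing$. Let $f_\eps$ send a measure $\sum\alpha_i\delta_{z_i}$ to the multiple of $\sum\alpha_i\sigma_{\iota(z_i),\eps}$ which lies in $X$. This is a continuous map on each $B_j$. Subadditivity of $I$ and Lemma~\ref{lem:test}(a) give
\begin{equation}\label{eq:upper}
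\J\circ f_\eps\le j(1+C_0\eps^\kappa)\qquad\text{on }B_j .
\end{equation}

\begin{proposition}\label{prop:persist}
Assume \eqref{eq:H}. Let $N\ge1$ and $\eps_*\le\eps_1$ satisfy $C_0N\eps_*^\kappa<1$. Then $(f_{\eps_*})_*a_j\ne0$ in $H_*(W_j,W_{j-1})$ for $1\le j\le N$.
\end{proposition}

\begin{proof}
By \eqref{eq:upper}, the maps $f_\eps$ with $0<\eps\le\eps_*$ form a homotopy of maps $(B_j,B_{j-1})\to(W_j,W_{j-1})$ for every $j\le N$. We may therefore take $\eps$ as small as we wish at each step of an induction on $j$. Fix $j$.

\emph{Localization near level $j$.} Give the probability measures on $M$ the Wasserstein distance of order one. Since $S_j$ is a compact polyhedron, there is a retraction $r:\mathcal N\to S_j$ of an open neighborhood of $S_j$. For $0<\delta<1$ set
$$
Y=\{\sigma\in X:\J(\sigma)<j+\delta\},\quad O=\{\sigma\in Y:\J(T\sigma)<j\},\quad A=\{\sigma\in Y:\vol(\sigma)\in\mathcal N\}.
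$$
These sets are open, and $W_{j-1}\subset O$. For small $\delta$ we have $Y=O\cup A$. Otherwise there would be a sequence with $j\le\J(T\sigma_l)\le\J(\sigma_l)\to j$ and $\vol(\sigma_l)\notin\mathcal N$, contrary to Proposition~\ref{prop:quant}. Fix such a $\delta$. By excision, $H_*(Y,O)=H_*(A,A\cap O)$. So the class $\hat\xi=(r\circ\vol)^*\xi_j\in H^k(A)$ acts on $H_*(Y,O)$ by cap product.

Both maps
\begin{equation}\label{eq:injective}
H_*(Y,W_{j-1})\to H_*(W_j,W_{j-1}),\qquad H_*(Y,W_{j-1})\to H_*(Y,O)
\end{equation}
are injective. For the first, \eqref{eq:orbits} shows that each compact subset of $W_j$ is mapped into $Y$ by some power of $T$. By Proposition~\ref{prop:iteration}, this power is homotopic to the identity through maps preserving all sublevel sets. For the second, $T$ maps $(Y,O)$ to $(Y,W_{j-1})$ and induces a left inverse.

\emph{The test functions near level $j$.} For small $\eps$ we have $f_\eps(B_j)\subset Y$. For small $\delta'>0$ put
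$$
K=\{\nu\in B_j:\J(f_\eps\nu)\ge j\},\qquad \Omega=\{\nu\in B_j:\J(f_\eps\nu)>j-\delta'\}.
$$
By \eqref{eq:upper}, $\Omega$ is an open neighborhood of the compact set $K$ in $B_j^\circ$ when $\eps$ is small. Let $\nu=\sum\alpha_i\delta_{z_i}\in\Omega$ and $\sigma_i=\sigma_{\iota(z_i),\eps}$. As $\eps\to0$, we have $\E(\sum\alpha_i\sigma_i)\le m+o(1)$ and
$$
\int_M\Big(\sum_i\alpha_i\sigma_i\Big)^p\ge\int_M\sum_i\alpha_i^p\sigma_i^p=(m+o(1))\sum_i\alpha_i^p\ge(m+o(1))j^{1-p}.
$$
The condition $\J(f_\eps\nu)>j-\delta'$ forces both inequalities to be equalities up to an error which tends to zero with $\eps$ and $\delta'$. The second one shows that each $\alpha_i$ is close to $1/j$. The first shows that $(\sum\alpha_i\sigma_i)^p$ is close to $\sum\alpha_i^p\sigma_i^p$ in $L^1$. Moreover $\sigma_{x,\eps}^p\rightharpoonup m\delta_x$ uniformly in $x$. Thus $\vol\circ f_\eps$ is uniformly close to $c_j$ on $\Omega$.

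For small $\eps$ and $\delta'$, the segments joining these two maps stay in $\mathcal N$. Hence $f_\eps(\Omega)\subset A$ and $f_\eps^*\hat\xi=c_j^*\xi_j$ on $\Omega$. Also $f_\eps(B_j\setminus K)\subset W_{j-1}\subset O$. Lemma~\ref{lem:top}(a), excision and naturality of the cap product now give
\begin{equation}\label{eq:cap}
(f_\eps)_*\zeta_j=\hat\xi\cap(f_\eps)_*a_j\qquad\text{in }H_*(Y,O).
\end{equation}

\emph{The induction.} Suppose that $(f_\eps)_*a_j=0$ in $H_*(W_j,W_{j-1})$. By \eqref{eq:injective} and \eqref{eq:cap}, $(f_\eps)_*\zeta_j=0$ in $H_*(Y,W_{j-1})$. For $j=1$ this is absurd, because $W_0=\varnothing$ and $\zeta_1$ is the class of a point. For $j\ge2$, taking the boundary gives $(f_\eps)_*a_{j-1}=0$ in $H_*(W_{j-1},W_{j-2})$, contrary to the induction hypothesis.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
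Assume \eqref{eq:H}. For large $N$ choose $\eps_*$ with $C_0N\eps_*^\kappa=1/2$. Partition $Z$ into at most $N/2$ sets whose images in $M$ have diameter at most $D=CN^{-1/k}$.

Write an element of $B_N$ as $\sum_{i=1}^N\alpha_i\delta_{z_i}$, allowing zero weights. Pair off indices whose points lie in the same set of the partition. At most one index in each set remains unpaired, so there are at least $N/4$ pairs. Apply Lemma~\ref{lem:test}(b) to the pairs and Lemma~\ref{lem:test}(a) to the other indices. Subadditivity of $I$ gives
$$
\J\circ f_{\eps_*}\le N+\frac12-cN\min\left\{1,N^{1/k-1/\kappa}\right\}^\beta\qquad\text{on }B_N .
$$
The subtracted term tends to infinity with $N$ if $1+\beta/k-\beta/\kappa>0$. This is automatic when $\kappa=\beta$. When $\kappa=2$ it is the hypothesis $\beta(k-2)<2k$.

For large $N$ we thus have $f_{\eps_*}(B_N)\subset W_{N-1}$, so $(f_{\eps_*})_*a_N=0$ in $H_*(W_N,W_{N-1})$. This contradicts Proposition~\ref{prop:persist}. Therefore \eqref{eq:system} has a solution with $\rho=\sigma^p$. As explained after \eqref{eq:system}, it yields an extremal metric with positive Chern scalar curvature.
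\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality $\beta(k-2)<2k$ always holds for $k=1,2$. For $n=3$ we have $\beta<2$, and for $n=4$ we have $\beta=(\sqrt{57}-3)/2<8/3$. In both cases we may take $k=2n$ and use the fundamental class of $M$.

For $n=5$ we have $\beta=2\sqrt7-2<10/3$, so every $k\le5$ is admissible. Suppose that $H_k(M;\Z_2)=0$ for $1\le k\le5$. By Poincar\'e duality and the universal coefficient theorem, $M$ is a rational homology sphere. The Chern classes $c_1,\dots,c_4$ then vanish rationally, and $c_5[M]=2$. The Riemann--Roch formula gives $\chi(M,T^{1,0}M)=c_5[M]/24=1/12$, which is impossible. So Theorem~\ref{thm:criterion} applies in every case.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inf}]
For $\Gamma>0$ the lower bound is \eqref{eq:sobolev}. A metric with $E=0$ is scalar-flat, and the class contains such a metric exactly when $\Gamma=0$.

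Let $\Gamma<0$, and put $a=-\int_MR\pi\dd\mu>0$. Choose smooth functions $0\le\psi_\eps\le C\eps^{-d}$, supported in a ball of radius $\eps$, with $\int_M\psi_\eps\pi\dd\mu=1$. Solve $R-nLf=-a\psi_\eps$ with $\int_Mf\pi\dd\mu=0$. By Jensen's inequality the volume of $e^f\omega$ is bounded below, uniformly in $\eps$. The Green function of $-L$ is at least $c\dist^{2-d}-C$, so $f\le C-c\eps^{2-d}$ on $\supp\psi_\eps$. Hence
$$
\int_Me^{(n-2)f}(R-nLf)^2\dd\mu\le C\eps^{-d}\exp(-c\eps^{2-d})\longrightarrow0 .
$$
Rescaling to volume one multiplies this integral by a bounded factor, so the infimum is zero.
\end{proof}

\end{document}
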